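\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{A Tur\'an theorem for triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few edges can a $3$-uniform hypergraph on $n$ vertices have, if any $ap+1$ of its vertices contain a clique of size $p+1$? The obvious candidate is a union of $a$ disjoint cliques of nearly equal size. Tur\'an conjectured that it is asymptotically optimal for $p=2$, and this was recently disproved. We show that for every $p\ge4$ and every $a$ it is the unique optimum when $n$ is large. The proof rests on an asymptotically sharp Caro--Wei inequality for triple systems. The one value of $p$ that we leave open is $p=3$.
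\end{abstract}

\section{Introduction}
Let $\mathcal H\subset\binom{[n]}{r}$ be an $r$-uniform hypergraph. A set $Y$ is a \emph{clique} if $\binom Yr\subset\mathcal H$. The hypergraph has \emph{property $(q,p)$} if each set of $q$ vertices contains a clique of size $p$.

\begin{definition}
We write $T_r(n,q,p)$ for the least size of a hypergraph $\mathcal H\subset\binom{[n]}r$ with property $(q,p)$, and put $t_r(q,p)=\lim_{n\to\infty}T_r(n,q,p)/\binom nr$.
\end{definition}

The limit exists by averaging \cite{KNS}. A union of $a$ disjoint cliques has property $(ap+1,p+1)$, so
\begin{equation}\label{eq_upper}
t_r(ap+1,p+1)\le \frac1{a^{r-1}}.
\end{equation}
For $r=2$ and $p=1$, equality holds by Tur\'an's theorem. Tur\'an's conjecture for triple systems asserted that
\begin{equation}\label{eq_turan}
t_3(q+1,3)=\left(\frac2q\right)^2,
\end{equation}
which would give equality in \eqref{eq_upper} for $r=3$ and $p=2$. Ma and Zhao \cite{MZ} have shown that \eqref{eq_turan} fails for every $q\ge4$. It is natural to ask how much larger the required clique must be before Tur\'an's formula becomes correct.

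Frankl, Huang and R\"odl \cite{FHR} proved that the two sides of \eqref{eq_upper} agree in the limit $p\to\infty$. For $r=3$ and $a=2$ they obtained equality for all $p\ge3$, relying in part on a flag algebra computation. Non-integral ratios were studied in \cite{FGMS,FN}. K\"uhn and Sauermann \cite{KS} proved equality in \eqref{eq_upper}, and found the extremal hypergraph, when $p$ is sufficiently large in terms of $r$ and $a$. For a fixed clique size, all these exact results concern only boundedly many values of $a$.

We prove that for triple systems cliques of size five suffice, whatever the number of parts.

\begin{theorem}\label{thm_density}
For all integers $q\ge p\ge4$,
$$t_3(q+1,p+1)\ge\left(\frac pq\right)^2.$$
In particular, $t_3(ap+1,p+1)=1/a^2$ for every $a\ge1$ and every $p\ge4$.
\end{theorem}

Together with \eqref{eq_upper}, this gives $t_3(q+1,p+1)=(1+o(1))(p/q)^2$ as $q\to\infty$, for each $p\ge4$. We deduce Theorem \ref{thm_density} from a bound in terms of the vertex degrees $d(v)$. It is an analogue of the inequality of Caro \cite{Caro} and Wei \cite{Wei} for graphs, and disjoint unions of large cliques show that it is asymptotically sharp.

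\begin{theorem}\label{thm_cw}
Let $p\ge4$. Every $3$-uniform hypergraph has a set of at least
$$\sum_v\frac{p}{\sqrt{2d(v)}+3p}$$
vertices containing no clique of size $p+1$.
\end{theorem}

Let $\mathcal H_{n,a}\subset\binom{[n]}3$ be the union of $a$ cliques that partition $[n]$ as evenly as possible.

\begin{theorem}\label{thm_exact}
Let $a\ge1$, $p\ge4$ and $n>n_0(a,p)$. Then $T_3(n,ap+1,p+1)=|\mathcal H_{n,a}|$, and $\mathcal H_{n,a}$ is the only extremal hypergraph up to isomorphism.
\end{theorem}

By \cite{MZ}, all three theorems are false for $p=2$. We have not been able to settle $p=3$.

Theorems \ref{thm_density} and \ref{thm_cw} are proved in Section \ref{sec_main}, and Theorem \ref{thm_exact} in Section \ref{sec_exact}. In Section \ref{sec_cr} we discuss the remaining case.

\section{Proof of Theorems \ref{thm_density} and \ref{thm_cw}}\label{sec_main}

We order the vertices at random and discard the last vertex of every clique of size $p+1$. This is the standard proof of the Caro--Wei bound; see \cite{CT} for the corresponding bound on independent sets in hypergraphs. A vertex $v$ survives unless a clique of size $p$ appears before it in its \emph{link} $L_v=\{uw:uvw\in\mathcal H\}$. So we need to show that, among graphs of given size, the expected wait for a clique is asymptotically shortest in the complete graph. It will be enough to do this for $K_4$.

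Let $G$ be a graph with $|G|$ edges, and let $\theta>0$. At each vertex, \emph{points} arrive according to an independent Poisson process of rate $\theta$. Two points are adjacent if their vertices are adjacent in $G$. Let $P(t)$ be the probability that the points present at time $t$ span no $K_4$. Put
$$Q(t)=e^{-t}\Big(1+t+\frac{t^2}2+\frac{t^3}6\Big),\qquad B(t)=-\frac{Q'(t)}{Q(t)}=\frac{t^3}{6+6t+3t^2+t^3},$$
and $R(t)=\int_t^\infty Q$. For a large complete graph on $1/\theta$ vertices, $P$ is close to $Q$. The function $B$ is Erlang's loss formula for three servers. All integrals below are over $(0,\infty)$. We have
$$\int Q=4,\qquad\int tQ=\int R=10,\qquad\int tR=20,\qquad\int t^2R=70.$$
Also, $t(1-B(t))$ is the mean of a Poisson variable with parameter $t$ conditioned to be at most $3$. Hence
\begin{equation}\label{eq_carried}
t(1-B(t))\ \text{ is increasing and less than }3.
\end{equation}
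We define
$$\mathcal E(G)=-\int Q(t)\log P(t)\,dt,\qquad \psi_1=-\int Q(t)\log Q(t)\,dt.$$

\begin{proposition}\label{prop_link}
If $2\theta^2|G|\le1$, then $\mathcal E(G)\le\psi_1$. If in addition $\theta\to0$ and $\mathcal E(G)\to\psi_1$, then $G$ differs in $o(\theta^{-2})$ edges from a complete graph on $(1+o(1))/\theta$ vertices.
\end{proposition}

We prepare the proof with two lemmas. The first is a local inequality in the spirit of the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Conditioned Poisson samples were recently applied to Tur\'an systems by Woo \cite{Woo}. We shall use Hajnal's lemma \cite{Hajnal}: in a graph with clique number $k$, the sizes of the union and of the intersection of all $k$-cliques add up to at least $2k$.

Fix $t>0$, and let $S$ be the set of points at time $t$, conditioned to span no $K_4$. For a vertex $u$, put $s_u=\theta\deg_G(u)$ and $B_u=B(ts_u)$. Let $\omega_u\le3$ be the clique number of the points of $S$ lying at neighbours of $u$, and put
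$$\beta_u=\mathbb P(\omega_u=3),\qquad c_{uw}=\mathbb P(\omega_u=3,\ \omega_w=2).$$

\begin{lemma}\label{lem_local}
For every vertex $u$,
$$\beta_u\le B_u+\frac{(1-B_u)\,t\theta}{6}\sum_{w\sim u}(c_{uw}-2c_{wu}).$$
In particular, $\beta_u\le2B_u$.
\end{lemma}
\begin{proof}
We may assume $\sigma:=ts_u>0$. A point can be added at $w$ without creating a $K_4$ exactly when $\omega_w\le2$. A $K_4$-free configuration with $n_w$ points at each vertex $w$ has probability proportional to $\prod_w(t\theta)^{n_w}/n_w!$. Therefore, for every nonnegative function $f$ of a vertex and a configuration,
\begin{equation}\label{eq_insert}
\mathbb E\sum_{z\in S}f(z,S-z)=t\theta\sum_w\mathbb E\big[1_{\{\omega_w\le2\}}f(w,S)\big].
\end{equation}

Consider the points at neighbours of $u$. Call one \emph{pivotal} if it lies in all maximum cliques among these points, and \emph{spare} if it lies in some but not all of them. Let $\pi_k=\mathbb P(\omega_u=k)$. Let $A_k$ and $N_k$ be the expected numbers of pivotal and of spare points, counted only on the event $\omega_u=k$. Thus $N_0=0$, and Hajnal's lemma gives
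\begin{equation}\label{eq_hajnal}
k\pi_k\le A_k+\tfrac12N_k\qquad(k=1,2,3).
\end{equation}

By \eqref{eq_insert}, $A_k$ counts, with weight $t\theta$, the allowed insertions at neighbours of $u$ that raise $\omega_u$ from $k-1$ to $k$. Similarly, $N_{k-1}$ counts some of those that leave $\omega_u$ equal to $k-1$. The forbidden insertions on the event $\omega_u=2$ have weight $M=t\theta\sum_{w\sim u}c_{wu}$. Consequently
\begin{equation}\label{eq_birth}
A_1\le\sigma\pi_0,\qquad A_2+N_1\le\sigma\pi_1,\qquad A_3+N_2+M\le\sigma\pi_2.
\end{equation}
An insertion at $w$ counted by $N_3$ creates a triangle, so it requires $\omega_w=2$. Hence $N_3\le t\theta\sum_{w\sim u}c_{uw}$.

Put $y_0=1$ and $y_k=1+ky_{k-1}/\sigma$. Then $y_0\le y_1\le y_2$ and $y_3=1/B_u$. Substitute \eqref{eq_birth} into \eqref{eq_hajnal}, multiply by $y_{k-1}$ and add. The coefficients of $N_1$ and $N_2$ on the right are negative, so
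$$\sigma\sum_{k=1}^3(y_k-1)\pi_k\le\sigma\sum_{k=0}^2y_k\pi_k+y_2\big(\tfrac12N_3-M\big).$$
This simplifies to $\sigma(\beta_u/B_u-1)\le y_2(N_3/2-M)$. Since $B_uy_2/\sigma=(1-B_u)/3$, the first assertion follows. As $c_{uw}\le\beta_u$, it gives $\beta_u\le B_u+\beta_u/2$ by \eqref{eq_carried}.
\end{proof}

The second lemma concerns the functions
$$\psi(s)=\frac1s\int R(t)B(st)\,dt,\qquad \eta(s)=\frac1{12}\int tR(t)\big(2B(st)-1\big)_+^2\,dt,$$
where $y_+=\max\{y,0\}$. Integration by parts gives $\psi(s)=-s^{-2}\int Q(t)\log Q(st)\,dt$. Thus $\psi(1)=\psi_1$, and $\lambda:=\psi'(1)=4-2\psi_1$.

Our only numerical input consists of six one-dimensional integrals and the maximum of one rational function. With errors less than $0.001$, they are
\begin{equation}\label{eq_values}
\begin{gathered}
\psi(1)=1.954,\qquad \psi(0.7)=1.850,\qquad \psi'(0.7)=0.697,\\
\psi(1.4)=1.924,\qquad \psi'(1.4)=-0.185,\qquad \eta(1.4)=0.076,\\
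\max_{t>0}\,4\big(2B(t)-1\big)B'(t)=0.048.
\end{gathered}
\end{equation}
In particular, $2\psi_1>3.9$ and $0.09<\lambda<0.094$. Define $\kappa(s)=\lambda/2$ for $0<s\le1.4$, and $\kappa(s)=0.7/s-\lambda/2$ for $1.4<s\le2.6$. Note that $\kappa\ge\lambda/2$ throughout.

\begin{lemma}\label{lem_calc}
For $0<s'\le s\le2.6$,
$$D(s,s'):=\psi(s)+\psi(s')+1_{\{s>2s'\}}\eta(s)-\big(\kappa(s)+\kappa(s')\big)(ss'-1)\le2\psi_1.$$
The difference $2\psi_1-D$ is bounded away from zero outside any neighbourhood of $(1,1)$.
\end{lemma}
\begin{proof}
We first prove three tangent bounds:
\begin{align}
\psi(s)&\le1.365+0.7s&&(s>0),\label{eq_t1}\\
\psi(s)&\le1.67+0.365/s&&(s>0),\label{eq_t2}\\
\psi(s)&\le\psi_1+\lambda(1-1/s)&&(s\ge1/2),\label{eq_t3}
\end{align}
with equality in \eqref{eq_t3} only at $s=1$. We use Laguerre's rule \cite[Part V, Problem 80]{PS}: the Laplace transform of a nonzero continuous function of polynomial growth has at most as many positive zeros, counted with multiplicity, as the function has sign changes.

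For real $b_0,b_1,b_2$, put
$$F(s)=\psi(s)-\frac{b_0}s-b_1-b_2s,\qquad g(t)=B(t)-\frac{b_0}{10}-\frac{b_1t}{20}-\frac{b_2t^2}{70}.$$
Let $g_2''=g$ and $g_2(0)=g_2'(0)=0$. Since $R''(t)=t^3e^{-t}/6$, two integrations by parts give
$$F(s)=\frac1s\int R(t)g(st)\,dt=\frac1{6s^7}\int e^{-t/s}\,t^3g_2(t)\,dt.$$
By Rolle's theorem, $g_2$ has no more sign changes on $(0,\infty)$ than $g$. So the number of zeros of $F$ is at most the number of sign changes of the polynomial $(6+6t+3t^2+t^3)g(t)$ on $(0,\infty)$.

If all $b_i\ge0$, this polynomial has at most one positive coefficient, so $F$ has at most two zeros. If moreover $b_1>0$, then $F$ is negative near $0$, and a double zero forces $F\le0$ everywhere. Apply this to the tangent $b_1+b_2s$ to $\psi$ at $0.7$, and to the tangent $b_0/s+b_1$ at $1.4$. By \eqref{eq_values} we obtain \eqref{eq_t1} and \eqref{eq_t2}.

Now take $b_0=-\lambda$, $b_1=\psi_1+\lambda$ and $b_2=0$. The polynomial is a quartic, positive at $0$ and negative at infinity, so $F$ has at most three zeros. There is a double zero at $1$. There is also a zero in $(0,1/2)$, because $F$ is positive near $0$ and $F(1/2)<0$ by \eqref{eq_t1}. This accounts for all the zeros and proves \eqref{eq_t3}.

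The function $\eta$ is increasing, and \eqref{eq_values} gives $\eta'\le70\cdot0.049/12<0.3$. Hence
$$\eta(s)\le0.08+0.3(s-1.4)_+.$$
We now distinguish four cases.

\emph{Case 1: either $s'>1.4$, or $s\le1.4$ and $s'\ge\max\{1/2,s/2\}$.} The term $\eta(s)$ is absent. By \eqref{eq_t3} and the inequality $1/s+1/s'+ss'\ge3$,
$$\psi(s)+\psi(s')\le2\psi_1+\lambda(ss'-1).$$
Either $\kappa(s)+\kappa(s')=\lambda$ or $ss'>1$, so $D\le2\psi_1$. The uniform strictness away from $(1,1)$ follows from that of \eqref{eq_t3} on $[1/2,2.6]$.

\emph{Case 2: $s\le1$ and $s'<1/2$.} Here $\psi(s)\le\psi_1$ by \eqref{eq_t1} and \eqref{eq_t3}, so
$$D\le1.955+1.715+0.08+0.094<3.89.$$

\emph{Case 3: $1<s\le1.4$ and $s'<s/2$.} By \eqref{eq_t1} and \eqref{eq_t2},
$$D\le3.115+0.365/s+0.7s'+\lambda(1-ss').$$
This increases with $s'$. Putting $s'=s/2$ and using $1-s^2/2\le1.5-s$, we get
$$D\le3.115+0.365/s+0.35s+0.094(1.5-s).$$
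The right side is convex, and is less than $3.89$ at $s=1$ and at $s=1.4$.

\emph{Case 4: $s'\le1.4<s$.} Now $\kappa(s)+\kappa(s')=0.7/s$, so \eqref{eq_t1} and \eqref{eq_t2} give
$$D\le3.115+1.065/s+0.3(s-1.4).$$
The right side is convex, and is less than $3.89$ at $s=1.4$ and at $s=2.6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_link}]
Write $m(G)=2\theta^2|G|=\theta\sum_us_u\le1$. Isolated vertices play no role, and we ignore them.

Suppose first that $s_u\le2.6$ for all $u$. A point arriving at $u$ creates a $K_4$ exactly when $\omega_u=3$, so $-P'(t)/P(t)=\theta\sum_u\beta_u$. Summing Lemma \ref{lem_local}, we find
$$-\frac{P'(t)}{P(t)}\le\theta\sum_uB_u+\frac{t\theta^2}6\sum_u\sum_{w\sim u}c_{uw}(2B_w-1-B_u).$$
If $s_w\le2s_u$, then $1-B_u\le2(1-B_w)$ by \eqref{eq_carried} and the monotonicity of $B$. The corresponding term of the double sum is then at most $0$. For the other terms we use $c_{uw}\le\beta_u\le2B_u$, which gives
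$$c_{uw}(2B_w-1-B_u)\le\tfrac12(2B_w-1)_+^2.$$
Now multiply by $R(t)$ and integrate. Writing each edge as $uw$ with $s_u\le s_w$, we obtain
$$\mathcal E(G)\le\theta^2\sum_{uw\in G}\Big(\psi(s_w)+\psi(s_u)+1_{\{s_w>2s_u\}}\eta(s_w)\Big).$$
For every $w$ we have $\sum_{u\sim w}s_u\le1/\theta$, that is, $\sum_{u\sim w}(s_us_w-1)\le0$. Multiply this by $\kappa(s_w)$ and sum over $w$. Together with Lemma \ref{lem_calc}, it yields
\begin{equation}\label{eq_sum}
\mathcal E(G)\le\theta^2\sum_{uw\in G}D(s_w,s_u)\le\psi_1m(G).
\end{equation}

In general, delete vertices with $s_u>2.6$ one at a time, recomputing the degrees, until we reach a graph $G'$ with no such vertex. A given vertex receives no point by time $t$ with probability $e^{-\theta t}$. So each deletion lowers $\mathcal E$ by at most $10\theta$, while it lowers $m$ by at least $5.2\theta$. Thus
$$\mathcal E(G)\le1.93\big(m(G)-m(G')\big)+\mathcal E(G')\le\psi_1.$$

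Finally, suppose that $\theta\to0$ and $\mathcal E(G)\to\psi_1$. Since $1.93<\psi_1$, we must have $m(G')\to1$, and \eqref{eq_sum} is asymptotically tight for $G'$. By Lemma \ref{lem_calc}, all but $o(\theta^{-2})$ edges of $G'$ lie in a set $C$ of vertices with $s_u=1+o(1)$. From $\theta\sum_us_u\le1$ we get $|C|\le(1+o(1))/\theta$. As $C$ spans $(1/2-o(1))\theta^{-2}$ edges, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cw}]
Give the vertices independent exponential arrival times of rate $1$. For a vertex $v$, let $\tau_k$ be the first time at which the vertices that have arrived span a $K_k$ in $L_v$, with $\tau_k=\infty$ if this never happens. Keep $v$ if it arrives before $\tau_p$. The kept vertices contain no clique of size $p+1$, and $v$ is kept with probability $\mathbb E(1-e^{-\tau_p})$.

We claim that $\mathbb E(\tau_4\mid\tau_p)\le4\tau_p/p$. We may assume $p\ge5$ and $\tau_p=t<\infty$. Condition also on the vertex arriving at time $t$ and on the set of earlier vertices, and fix a $K_p$ that they span in $L_v$. The arrival times of its $p-1$ earlier vertices are independent, with a common decreasing density on $[0,t]$. So the fourth smallest of them has mean at most $4t/p$, the value for the uniform distribution. This proves the claim.

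Take any $x>0$ with $x^2\ge2d(v)$, and let $G=L_v$ and $\theta=1/x$. Then $\mathbb P(\tau_4>t)=P(xt)$. By the claim and Jensen's inequality,
$$\mathbb P(v\text{ is kept})\ge\mathbb E\big(1-e^{-p\tau_4/4}\big)=\frac p{4x}\int e^{-pt/(4x)}P(t)\,dt.$$
Apply the inequality $y\ge Q(1+\log y-\log Q)$ to the integrand. We get
\begin{equation}\label{eq_kept}
\mathbb P(v\text{ is kept})\ge\frac px\left(1-\frac{5p}{8x}+\frac{\psi_1-\mathcal E(L_v)}4\right).
\end{equation}
Choose $x=\sqrt{2d(v)}+2p$. By Proposition \ref{prop_link} and $x\ge2p$, the right side is at least $p/(x+p)$. Summing over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_density}]
Let $\mathcal H\subset\binom{[n]}3$ have property $(q+1,p+1)$, where $n\ge3q$. Theorem \ref{thm_cw} and convexity give $q\ge pn/(\sqrt{6|\mathcal H|/n}+3p)$. Hence
\begin{equation}\label{eq_finite}
|\mathcal H|\ge\frac{p^2}{6q^2}\,n(n-3q)^2.
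\end{equation}
Let $n\to\infty$. For $q=ap$, the matching upper bound is \eqref{eq_upper}.
\end{proof}

\section{The exact result}\label{sec_exact}

Fix $a\ge1$ and $p\ge4$. As in \cite{KS}, we first treat hypergraphs of small maximum degree.

\begin{lemma}\label{lem_partition}
Suppose that $\mathcal H\subset\binom{[n]}3$ has property $(ap+1,p+1)$ and maximum degree at most $(1+o(1))n^2/(2a^2)$. If $n$ is large, then $[n]$ can be partitioned into $a$ cliques.
\end{lemma}
\begin{proof}
Apply \eqref{eq_kept} to all vertices with the same $x=(1+o(1))n/a$. At most $ap$ vertices are kept, so the nonnegative numbers $\psi_1-\mathcal E(L_v)$ have average $o(1)$. By Proposition \ref{prop_link}, for all but $o(n)$ vertices $v$ there is a set $C_v$ of size $(1+o(1))n/a$ with $|L_v\triangle\binom{C_v}2|=o(n^2)$.

Let $N(u,v)=\{w:uvw\in\mathcal H\}$. For all but $o(n^2)$ ordered pairs $(u,v)$, either $u\in C_v$ and $|N(u,v)\triangle C_v|=o(n)$, or $u\notin C_v$ and $|N(u,v)|=o(n)$. Since $N(u,v)=N(v,u)$, almost every $v$ satisfies $|C_u\triangle C_v|=o(n)$ for almost every $u\in C_v$. For such $v$, the set $C_v$ contains only $o(n^3)$ non-edges, and only $o(n^3)$ edges meet both $C_v$ and its complement. In particular, $|C_w\cap C_v|=o(n)$ for almost every $w\notin C_v$. We may therefore choose $a$ almost disjoint sets of this kind one after another. This gives a partition $[n]=V_1\cup\dots\cup V_a$ with $|V_i|=(1+o(1))n/a$, such that $\mathcal H$ differs from $\bigcup_i\binom{V_i}3$ in $o(n^3)$ triples.

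Now let $v$ be any vertex, and sample $p$ vertices independently from each $V_i$. With probability $1-o(1)$ they are distinct, avoid $v$, and span no edge meeting two parts. In that case property $(ap+1,p+1)$ forces one of the $a$ samples to be a clique in $L_v$. The samples are independent, so for some fixed $i$ the $i$th sample is a clique in $L_v$ with probability $1-o(1)$. Together with the degree bound, this gives $|L_v\triangle\binom{V_i}2|=o(n^2)$, uniformly in $v$. Put $v$ into the class $U_i$.

Suppose that some $U_i$ contains a non-edge $Z$. Form $a$ groups: the $i$th consists of $Z$ and $p-2$ random vertices of $V_i$, and the $j$th, for $j\ne i$, of $p$ random vertices of $V_j$. With probability $1-o(1)$ these $ap+1$ vertices are distinct, and every edge among them with at most one vertex in $Z$ lies within a group. They contain a clique $Y$ of size $p+1$. No group contains such a clique, so $Y$ meets two groups. But $|Y\setminus Z|\ge p-2\ge2$, so $Y$ contains a triple that meets two groups and has at most one vertex in $Z$. This is a contradiction, and hence each $U_i$ is a clique.
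\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Write $h(n)=|\mathcal H_{n,a}|$. Let $\mathcal H$ have property $(ap+1,p+1)$ and at most $h(n)$ edges. Whenever the current hypergraph has $m$ vertices, one of which has degree greater than $h(m)-h(m-1)+m^{3/2}$, delete that vertex.

If this process reached $m=\lfloor n/2\rfloor$, at most $h(m)-\Omega(n^{5/2})$ edges would remain. However, \eqref{eq_finite} guarantees $h(m)-O(n^2)$ edges. So the process stops at some $m>n/2$, with maximum degree at most $(1+o(1))m^2/(2a^2)$. By Lemma \ref{lem_partition}, the remaining vertices split into $a$ cliques. By convexity they span at least $h(m)$ edges, with equality only for $\mathcal H_{m,a}$. Had any vertex been deleted, fewer than $h(m)$ edges would remain. Therefore $m=n$ and $\mathcal H$ is isomorphic to $\mathcal H_{n,a}$.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

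For triple systems and $a\ge2$, disjoint cliques are not optimal when $p=2$, and they are optimal whenever $p\ge4$. We expect Tur\'an's own case to be the only exception.

\begin{conjecture}\label{conj_3}
For every $a\ge3$, we have $t_3(3a+1,4)=1/a^2$.
\end{conjecture}

The corresponding statement for $a=2$ is in \cite{FHR}. The estimate used here cannot prove Conjecture \ref{conj_3}. Let $G$ consist of two disjoint cliques, each on $1/(\sqrt2\,\theta)$ vertices. As $\theta\to0$, the expected time until a triangle appears tends to
$$\sqrt2\int e^{-2t}\Big(1+t+\frac{t^2}2\Big)^2dt=\frac{33\sqrt2}{16}=2.916\ldots,$$
whereas one clique with the same number of edges gives $3$. A proof along these lines would have to exploit the fact that a discarded vertex need not obstruct later ones.

\end{document}
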